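\documentclass{article}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\g{{\mathbf g}}
\def\h{{\mathbf h}}
\def\p{{\mathbf p}}
\def\q{{\mathbf q}}
\def\so{{\mathbf{so}}}
\def\su{{\mathbf{su}}}
\def\cS{{\mathcal S}}
\def\cE{{\mathcal E}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Complete Globally Hyperbolic Lorentzian Manifolds with Arbitrary Special Holonomy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In Riemannian geometry, completeness does not shorten the list of connected holonomy groups. Every irreducible factor of such a group is the isotropy group of a symmetric space or a member of Berger's list, and every one of these occurs on a compact simply connected manifold [1,\,2].

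For Lorentzian manifolds, Wu's theorem [3] reduces the classification to groups preserving no proper nondegenerate subspace. A connected holonomy group $G\subset SO_0(n+1,1)$, $n\ge1$, with this property is either the whole group or preserves an isotropic line. In the second case it is called {\it special}. B\'erard-Bergery and Ikemakhen [4] attached to a special group its {\it orthogonal part\/} $H\subset SO(n)$ and distinguished four types, which we recall in Section~2. Leistner [5] proved that $H$ is a Riemannian holonomy group, and Galaev [6] realized all the resulting candidates by polynomial metrics.

Less is known about realizations with good global properties. Baum and M\"uller [7] constructed globally hyperbolic manifolds with complete Cauchy hypersurfaces for the groups of Type~2 that fix a spinor. Baza\u\i kin [8] obtained globally hyperbolic manifolds of all four types, provided that no factor of $H$ is the isotropy group of an irreducible K\"ahler symmetric space of rank greater than~$1$. We call such factors {\it rigid}. Geodesic completeness is not considered in [8]. Geodesically complete examples with holonomy $H\ltimes\R^n$ appear in the work of Baum, L\"arz, and Leistner [9]. Schliebner [10] pointed out the lack of complete examples of Types~3 and~4, and found some of Type~4 with abelian $H$.

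We remove the restriction on $H$ and obtain global hyperbolicity and both kinds of completeness at once. We also determine when the Cauchy hypersurface can be compact.

\medskip
{\bf Theorem}. {\it Let $G\subset SO_0(n+1,1)$ be any special Lorentzian holonomy group.

{\rm (a)} $G$ is the holonomy group of a smooth metric on $\R^{n+2}$ which is globally hyperbolic, is geodesically complete, and has a space-like Cauchy hypersurface with complete induced metric.

{\rm (b)} $G$ is the holonomy group of a globally hyperbolic manifold with a compact Cauchy hypersurface if and only if either $G$ is of Type~$1$ or~$2$, or $G$ is of Type~$3$ and its defining form $\phi$ vanishes on all rigid factors. In particular, Type~$4$ never occurs on such a manifold.}

\medskip
Here ``holonomy group'' means the full holonomy group, and completeness refers to geodesics of every causal character. Geodesic completeness is not asserted in (b). In (a) it is the main point: global hyperbolicity alone could be had by restricting the analytic metrics of [6] to a suitable small neighborhood of a point.

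Section~2 defines the metrics and computes their holonomy, Section~3 establishes their global properties, and Section~4 proves (b).

\section{Construction of Metrics with Prescribed Holonomy Groups}

In an isotropic basis, the stabilizer of an isotropic line in $\so(n+1,1)$ consists of the matrices
$$
(a,A,X)=\begin{pmatrix}a&X^T&0\\0&A&-X\\0&0&-a\end{pmatrix},
\qquad a\in\R,\quad A\in\so(n),\quad X\in\R^n.
$$
Let $\h$ be the Lie algebra of $H$ and $\h'=[\h,\h]$. By [4,\,5], $\h$ is a Riemannian holonomy algebra, and the Lie algebra $\g$ of $G$ consists of all $(a,A,X)$ with $A\in\h$ subject to one of the following conditions.

\smallskip
{\bf Type 1}: no condition.

{\bf Type 2}: $a=0$.

{\bf Type 3}: $a=\phi(A)$, where $\phi:\h\to\R$ is linear, nonzero, and $\phi(\h')=0$.

{\bf Type 4}: $a=0$, and the component of $X$ in the second summand of $\R^n=\R^m\oplus\R^{n-m}$ equals $\psi(A)$. Here $0<m<n$, $\h\subset\so(m)$, and $\psi:\h\to\R^{n-m}$ is a linear surjection with $\psi(\h')=0$.

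\smallskip
For Types 1--3 we put $m=n$. Let $(v,x,u)$ be coordinates on $N=\R\times\R^n\times\R$, and let $z$ be the component of $x$ in $\R^{n-m}$. Our metrics have the form
\begin{equation}\label{metric}
g=2\,du\,(f\,du-dv)+|dx+B\,du|^2,
\end{equation}
where $f=f(v,x,u)$ and $B=B(x,u)\in\R^n$. Denote by $S$ and $W$ the symmetric and skew-symmetric parts of the Jacobian matrix $\partial_xB$, and by $\nabla f$ the gradient in $x$.

\medskip
{\bf Lemma 1}. {\it In the coframe $e^0=f\,du-dv$, $e=dx+B\,du$, $e^{n+1}=du$, the Levi-Civita connection form of $g$ is}
\begin{equation}\label{conn}
\omega=(-f_v\,du,\ W\,du,\ \nabla f\,du+Se).
\end{equation}

{\bf Proof}. We have $de^0=(-f_ve^0+\la\nabla f,e\ra)\wedge du$, $de=(S+W)e\wedge du$, and $de^{n+1}=0$. Since $S$ is symmetric, these are the equations $de^\alpha=-\omega^\alpha_\beta\wedge e^\beta$ for the form \eqref{conn}. \hfill$\square$

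\medskip
The use of a quadratic field $B$, and of $\phi(W)$ and $\psi(W)$ as coefficients of $f$, is taken from Galaev [6], who generalized an example of Ikemakhen. To control geodesics we need quadratic fields of a particular shape. Call a vector field on $\R^m$ {\it triangular\/} if, for some orthogonal decomposition $\R^m=V_0\oplus V_1\oplus V_2$ with components $x_0,y,s$, it equals
$$
B=K(s)y+q_1(y)+q_2(s),
$$
where $K:V_2\to\so(V_1)$ is linear and the maps $q_i:V_i\to V_0$ are homogeneous quadratic. Then $W:\R^m\to\so(m)$ is linear. Call a triangular field {\it admissible\/} if $W(\R^m)\subset\h$ and $W(V_0\oplus V_1)\subset\h'$.

\medskip
{\bf Lemma 2}. {\it Every Riemannian holonomy algebra $\h\subset\so(m)$ is spanned by the values $W(x)$ of admissible fields.}

\medskip
{\bf Proof}. An admissible field for one irreducible factor of $\h$ is admissible for $\h$ once the other summands of $\R^m$ are added to $V_0$. So we may assume that $\h$ is irreducible. The group $H$ acts on the set of admissible fields, and therefore the span in question is an ideal of $\h$.

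The algebras $\su(k)$, $\mathbf{sp}(k)$, $\g_2$, and $\mathbf{spin}(7)$ are simple. Each contains a copy of $\su(2)$ acting in the standard way on a subspace $\C^2$ and trivially on its complement. On $\C^2$ take $B(y,x_0)=(0,y^2)$, with $V_2=0$. Then
$W=\left(\begin{smallmatrix}0&-\bar y\\ y&0\end{smallmatrix}\right)\in\su(2)$,
so the ideal is nonzero and equals $\h$.

Every other irreducible $\h$ is the isotropy algebra of a symmetric space of noncompact type. Let $\q=\h\oplus\p$ be the Cartan decomposition, with involution $\theta$. We identify $\R^m$ with $\p$, carrying the Killing form $\la\,,\ra$. We use the classical grading by a long restricted root; see [11, Chapter~VI] for restricted roots. Let $X_0\in\p$ be the coroot of a restricted root $\delta$ of maximal length. The eigenspaces of $\ad X_0$ give a grading $\q=\q_{-2}\oplus\dots\oplus\q_2$ with $\theta\q_j=\q_{-j}$, in which $\q_2$ is the root space of $\delta$. Put
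$$
V_j=\p\cap(\q_j+\q_{-j}),\qquad P(x)=\ad[X_0,x]|_\p,\qquad T(x;a,b)=\la P(x)a,b\ra .
$$
By the Jacobi identity, the cyclic sum of $T$ vanishes. By the grading, $P(x_0)=0$; the operator $P(s)$ preserves $V_1$ and exchanges $V_0$ with $V_2$; and $P(y)$ exchanges $V_1$ with $V_0\oplus V_2$.

On $\q_1\oplus\q_{-1}$ the operator $\ad s$ exchanges the summands, so it anticommutes with $\ad X_0$. Both operators are skew for the Killing form, whence
\begin{equation}\label{yys}
T(y;y,s)=-\la[X_0,y],[s,y]\ra=0.
\end{equation}
Thus $P(y)y\in V_0$, and the field
$$
B=P(s)y+P(y)y+P(s)s
$$
is triangular. We claim that $W=P$, that is, $\la\partial_aB,b\ra-\la\partial_bB,a\ra=2T(x;a,b)$.
\begin{itemize}
\item If $a,b$ both lie in $V_0$ or both in $V_2$, the two sides vanish. If $a,b\in V_1$, both equal $2T(s;a,b)$.
\item If $a\in V_1$ or $a\in V_2$, and $b\in V_0$, the left side is $T(a;x,b)+T(x;a,b)$. These two terms are equal by the cyclic identity, since $P(b)=0$.
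\item If $a\in V_2$ and $b\in V_1$, the left side is $T(a;y,b)=T(y;a,b)+T(b;y,a)$. This is $2T(y;a,b)$ by the polarization of \eqref{yys}.
\end{itemize}

Take $0\ne E\in\q_2$. Then $[E,\theta E]=-cX_0$ with $c>0$, so $(\ad(E+\theta E))^2=-c$ on $\q_1\oplus\q_{-1}$. Since $E+\theta E\in\h$, it follows that $[X_0,y]\in\h'$. Hence $B$ is admissible.

Finally, the $X\in\p$ for which $[X,\p]$ lies in our ideal form an $H$-invariant subspace containing $X_0$. So the ideal contains $[\p,\p]=\h$. \hfill$\square$

\medskip
Choose admissible fields $B_1,\dots,B_r$ such that the values of $W_1,\dots,W_r$ span $\h$. Add the field $B_0=0$, with $V_2=\R^m$. Let $s_j$ be the $V_2$-component of $x$ in the decomposition belonging to $B_j$. To each field we attach linear functions $\lambda_j\in\R$ and $\mu_j\in\R^{n-m}$ of $s_j$. They are zero except in the following cases.

\smallskip
{\bf Type 1}. Add one more field $B_{r+1}=0$, with $V_2=\R^n$ and $\lambda_{r+1}=x^1$.

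{\bf Type 3}. Put $\lambda_j=\phi(W_j(x))$.

{\bf Type 4}. Put $\mu_j=\psi(W_j(x))$.

\smallskip\noindent
These functions depend only on $s_j$ by admissibility.

The fields will act in disjoint ranges of $u$. Take smooth functions $\chi_j,\hat\chi_j:\R\to[0,1]$ such that $\chi_j\not\equiv0$, $\hat\chi_j=1$ near the support of $\chi_j$, and the supports of the $\hat\chi_j$ are disjoint compact subsets of $(0,1)$. Let $U(s)=|s|^2\ln(2+|s|^2)$, and let $F\ge0$ be a smooth function on $\R$ vanishing near $0$. Put
\begin{equation}\label{data}
\begin{gathered}
B=\sum_j\chi_j(u)B_j,\qquad \Lambda=\sum_j\chi_j(u)\lambda_j,\qquad f=f_0-v\Lambda,\\
f_0=1+\sum_{\lambda_j\equiv0}\chi_j(u)\bigl(U(s_j)+\la\mu_j,z\ra\bigr)
+\sum_{\lambda_j\not\equiv0}\hat\chi_j(u)F(\lambda_j).
\end{gathered}
\end{equation}

{\bf Theorem 1}. {\it For every such $F$, the metric \eqref{metric}, \eqref{data} has holonomy group $G$.}

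\medskip
{\bf Proof}. By construction the form \eqref{conn} takes values in $\g$, so the holonomy group lies in $G$. At the points of the axis $v=0$, $x=0$ we have $\omega=0$. Hence the frame is parallel along the axis, and the values of the curvature form $\Omega=d\omega$ there belong to the holonomy algebra at the origin.

Let $a\in\R^m$. At a point of the axis where $\chi_j(u)\ne0$,
$$
\Omega(\partial_a,\partial_u)=\chi_j(u)\,(\lambda_j(a),W_j(a),*).
$$
For $j=0$ this is $\chi_0(u)(0,0,(2\ln2)a)$, so the holonomy algebra contains the ideal $(0,0,\R^m)$ of $\g$. The elements with $j\ge1$ span $\g$ modulo this ideal. \hfill$\square$

\section{Completeness and Causality Properties of the Constructed Metrics}

A {\it Cauchy hypersurface\/} is one that every inextensible time-like curve meets exactly once. Its existence implies global hyperbolicity [12, Chapter~14]. Part (a) of the main theorem therefore follows from Theorem~1 and the next statement.

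\medskip
{\bf Theorem 2}. {\it For a suitable $F$, the metric \eqref{metric}, \eqref{data} is geodesically complete and has a complete space-like Cauchy hypersurface.}

\medskip
The proof uses that the $B_j$ are triangular, but not that they are admissible. This class of metrics is preserved by the reflection $(u,v)\mapsto(1-u,-v)$, which changes the signs of $B_j$ and $\lambda_j$. Along a curve we write $\eta=\dot x+\dot uB$.

If $u$ has a limit at the end of a curve, then on a final arc at most one $\hat\chi_j$ is nonzero. We then pass to this arc, omit the index $j$, and write $x=x_0+y+s+z$ and $\eta=\eta_0+\eta_1+\dot s+\dot z$. The letter $C$ stands for positive constants depending on the curve.

\medskip
{\bf Lemma 3}. {\it If $\int(|\dot u|+|\eta|)\,dt<\infty$ along a curve, then $u$ and $x$ have finite limits at its end.}

\medskip
{\bf Proof}. The coordinate $u$ converges. On a final arc $|\dot s|\le|\eta|$, and $\la y,\dot y\ra=\la y,\eta_1\ra$ because $K(s)$ is skew. So $s$ and $y$ are bounded. Hence $B$ is bounded and $\int|\dot x|\,dt<\infty$. \hfill$\square$

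\medskip
{\bf Lemma 4}. {\it If $F$ has compact support, the metric is geodesically complete.}

\medskip
{\bf Proof}. We show that a geodesic $\gamma$ on $[0,t_*)$, $t_*<\infty$, can be extended. Put $p=\dot u$, $w=pv$, and $2\varepsilon=g(\dot\gamma,\dot\gamma)$. The Euler--Lagrange equations for $v$ and $x$, together with the definition of $\varepsilon$, give
\begin{equation}\label{geod}
\begin{gathered}
\dot p=\Lambda p^2,\qquad \dot w=f_0p^2+\tfrac12|\eta|^2-\varepsilon,\\
\dot\eta=p(\partial_xB)^T\eta+p^2\nabla f_0-pw\nabla\Lambda .
\end{gathered}
\end{equation}
If $p$ vanishes somewhere, then $u$ and $\dot x$ are constant. The equation for $u$ then says that $\dot v-\la\dot x,B\ra$ is constant, and $\gamma$ extends.

Otherwise we may assume, by the reflection, that $p>0$. The metric has constant coefficients for $u\ge1$, so we may also assume that $u<1$ throughout. Then $\int p\,dt<\infty$, and we pass to a final arc as above. Since $f$ does not depend on $x_0$ or $y$, the vector $\eta_0$ is constant and
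$$
\dot y=\eta_1-\chi pK(s)y,\qquad
\dot\eta_1=-\chi pK(s)\eta_1+\chi p\,\nabla_y\la q_1(y),\eta_0\ra .
$$
The terms with $K(s)$ do not change lengths. Hence the derivative of $|y|^2+|\eta_1|^2$ is at most $C(1+p)(|y|^2+|\eta_1|^2)$, and $y,\eta_1$ are bounded.

It now suffices to bound $p$, $1/p$, $\dot s$, and $\dot z$. Indeed, then $\eta$, $B$, $\dot x$, $x$, $\dot w$, $v$, and $\dot v$ are bounded in turn, so $\dot\gamma$ stays in a compact subset of $TN$.

If $\lambda\equiv0$, then $p$ is constant, and $\zeta=(s,z)$ satisfies $|\ddot\zeta|\le C(1+|\zeta|)\ln(2+|\zeta|^2)$. The function $Y=2+|\zeta|^2+|\dot\zeta|^2$ obeys $\dot Y\le CY\ln Y$ and so is bounded.

Let $\lambda\not\equiv0$; then there is no variable $z$. Write $\lambda=a\ell$, where $a>0$ and $\ell=\la s,c\ra$ for a unit vector $c$. Put $\cE=1+\frac12\int_0^t|\dot s|^2$. Then $|s|\le C\sqrt\cE$ and $w\ge\cE-C$, and \eqref{geod} gives
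\begin{equation}\label{sdd}
\ddot s=-a\chi p\,\bigl(wc+O(\sqrt\cE)\bigr)+a\hat\chi p^2F'(a\ell)\,c,
\qquad \frac{d}{dt}\ln p=a\chi\ell p .
\end{equation}

{\it Step 1: $p$ is bounded above.} By \eqref{sdd} it is enough to bound $\ell$ above. Choose $R$ such that $F(a\ell)=0$ for $\ell\le-R$. Since $C\sqrt\cE-w$ is bounded above, we have $\ddot\ell\le Cp+Cp^2$ everywhere, and $\ddot\ell\le Cp$ where $\ell\le-R$.

If $\ell<-R$ near $t_*$, there is nothing to prove. Otherwise we may assume that $\ell(0)\ge-R$. Each component of $\{\ell<-R\}$ is then an interval $(t_1,t_2)$ with $\dot\ell(t_1)\le0$ and $\ell(t_2)=-R$. On it $\dot\ell\le C\int_0^{t_*}p\,dt$. Integrating back from $t_2$, we see that $\ell$ is bounded below on $[0,t_*)$. The second equation in \eqref{sdd} now gives $p(t')\le Cp(t)$ for all $t'\le t$; in particular, $1\le Cp(t)$. Therefore
$$
\dot\ell(t)\le C+C\int_0^tp^2\,dt'\le Cp(t),
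$$
and $\ell$ is bounded above.

{\it Step 2: $\dot s$ is bounded.} Now $w=\cE+O(1)$, so
$$
\ddot s=-\dot I\,\bigl(c+O(\cE^{-1/2})\bigr)+O(1),\qquad\text{where}\quad I=\int_0^ta\chi p\,\cE\,dt'.
$$
It is enough to bound $I$. Suppose that $I\to\infty$. Then $\cE\to\infty$ as well, and $\dot s=-I(c+o(1))$. From some time $t_0$ on we thus have $I\ge1$, $0<-\dot\ell\le2I$, and $\dot\cE=\frac12|\dot s|^2\le-I\dot\ell$. As $I$ is nondecreasing,
$$
\cE\le\cE(t_0)+I\,(\ell(t_0)-\ell)\le I\,(C-\ell).
$$
Consequently
$$
\frac{d}{dt}\ln(Ip)\le a\chi p\,(C-\ell)+a\chi\ell p\le Cp,
$$
and $I\le C/p$. We arrive at the linear inequalities $|\dot\ell|\le C/p$ and $|\frac{d}{dt}(1/p)|\le a|\ell|$. They show that $1/p$, and with it $I$, is bounded, a contradiction.

So $\dot s$ and $\ell$ are bounded, and $\frac{d}{dt}(1/p)=-a\chi\ell$ bounds $1/p$. \hfill$\square$

\medskip
{\bf Proof of Theorem 2}. Put $\nu=\dot v-f\dot u$. We orient time so that a nonzero vector is causal and future-directed exactly when
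\begin{equation}\label{cone}
\dot u\ge0,\qquad\nu\ge0,\qquad|\eta|^2\le2\dot u\nu .
\end{equation}

{\bf Types 1, 2, and 3}. Here $f_0\ge1$. We take $F=\sum_{i\ge1}F_i$, where $F_i\ge0$ is smooth, is supported in $R_i\le|\lambda|\le R_i+3$, and equals $e^{4R_i}$ for $R_i+1\le|\lambda|\le R_i+2$. The height of these walls will control causal curves, and their sparseness will preserve completeness.

Let $\mathcal K_1\subset\mathcal K_2\subset\cdots$ be compact sets exhausting $TN$, and put $R_1=1$. The metric defined by $F_1+\dots+F_i$ is complete by Lemma~4. So its geodesic segments with initial vector in $\mathcal K_i$ and parameter $|t|\le i$ fill a compact set. Choose $R_{i+1}>R_i+3$ larger than all $|\lambda_j|$ on this set. The later walls do not change the metric near these segments, which therefore remain geodesics. Hence the final metric is complete.

The hypersurface $\Sigma=\{v=0\}$ carries the metric $2f_0\,du^2+|dx+B\,du|^2$, which is complete by Lemma~3. Along a future-directed causal curve put $\vartheta=\int_0^t\Lambda\dot u\,dt'$. By \eqref{cone},
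\begin{equation}\label{mono}
\frac{d}{dt}(e^\vartheta v)=e^\vartheta(f_0\dot u+\nu)\ge e^\vartheta\max\bigl(\dot u,\sqrt{2f_0}\,|\eta|\bigr).
\end{equation}
The middle expression is positive, so the curve meets $\Sigma$ at most once. In view of the reflection, it remains to show that a future-directed causal curve staying in $\{v<0\}$ has a future endpoint.

Suppose that $\Lambda$ is unbounded on such a curve. Then $u$ tends to a point in the support of some $\chi_j$, and $\lambda_j$ is unbounded. Dropping an initial arc, we may assume that $\hat\chi_j=1$; then $|\dot\lambda_j|\le a|\eta|$ for a constant $a$. For large $i$, let $t_i$ be the first time at which $|\lambda_j|=R_i+2$. On $[0,t_i]$ we have $|\vartheta|\le R_i+2$, and the curve crosses the $i$th wall. So \eqref{mono} gives
$$
0>e^{\vartheta(t_i)}v(t_i)\ge v(0)+a^{-1}e^{-R_i-2}e^{2R_i},
$$
which is false for large $i$.

Thus $\Lambda$ is bounded. It vanishes for $u\notin(0,1)$, so $\vartheta$ converges. The negative increasing function $e^\vartheta v$ converges too. By \eqref{mono} and Lemma~3 the curve has an endpoint.

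\medskip
{\bf Type 4}. The function $F$ does not occur, and the metric is complete by Lemma~4. Let $|\mu_j|\le c|s_j|$ for all $j$. Treating the cases $|s|^2\le|z|$ and $|s|^2>|z|$ separately, we find
$$
c|s||z|-U(s)\le\max\Bigl(c|z|^{3/2},\frac{c^2|z|^2}{4\ln(2+|z|)}\Bigr).
$$
Hence $f\ge1-\sigma/2$, where $\sigma(z)=c_1(2+|z|^2)/\ln(2+|z|^2)$ and $c_1$ is large. Since $|\nabla\sigma|^2=o(\sigma)$ as $|z|\to\infty$, there is a smooth function $\beta(u)$ with $\beta'(u)\ge u^2|\nabla\sigma|^2-\sigma/2$ for all $u$ and $z$. Thus
$$
f+\sigma+\beta'-u^2|\nabla\sigma|^2\ge1 .
$$

Put $\tau=v+u\sigma(z)+\beta(u)$. On a future-directed causal curve, \eqref{cone} gives $|u\la\nabla\sigma,\dot z\ra|\le\nu/2+u^2|\nabla\sigma|^2\dot u$. Therefore
$$
\dot\tau=\nu+(f+\sigma+\beta')\dot u+u\la\nabla\sigma,\dot z\ra\ge\dot u+\nu/2\ge|\eta| .
$$
So $\tau$ strictly increases. By Lemma~3, the curve has an endpoint at any end where $\tau$ is bounded. Hence every level set of $\tau$ is a Cauchy hypersurface. Its induced metric is
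$$
2(f+\sigma+\beta')du^2+2u\la\nabla\sigma,dz\ra du+|dx+B\,du|^2\ \ge\ 2\,du^2+\tfrac12|dx+B\,du|^2,
$$
which is complete by Lemma~3. \hfill$\square$

\section{Manifolds with Compact Cauchy Hypersurfaces}

Part (b) of the main theorem is the union of Theorems~3 and~4 below.

\medskip
{\bf Theorem 3}. {\it Let $G$ be of Type~$1$ or~$2$, or of Type~$3$ with $\phi$ vanishing on all rigid factors. Then $G$ is the holonomy group of a manifold with a compact Cauchy hypersurface.}

\medskip
{\bf Proof}. For Types 1 and 2 put $\phi=0$. Realize the product of the irreducible factors of $\h$ on which $\phi$ vanishes by a compact simply connected Riemannian manifold $(M_0,g_0)$. Each remaining factor has a center and is not rigid, so it is $\mathbf u(k)$ acting on $\C^k$. Let $\R^d$ be the sum of these spaces $\C^k$ and the trivial summand. Put $M=M_0\times\R^d/(2\pi\Z)^d$, and fix $o\in M_0\times\{0\}$.

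For an integer vector $a_j$ in one of the spaces $\C^k$, with complex structure $J$, put $B_j=(1-\cos\la a_j,x\ra)Ja_j$. Then $W_j=\sin\la a_j,x\ra A_j$, where $A_j$ generates the rotations of the complex line through $a_j$. Finitely many such $A_j$ span all the remaining factors.

On $\R\times M\times\R/\Z$, with $u\in\R/\Z$, take the sum of $g_0$ and \eqref{metric}, where
$$
B=\sum_j\chi_j(u)B_j,\qquad f=1+\chi_0(u)U_0-v\Lambda .
$$
Here $U_0\ge0$ is a function on $M$ with a nondegenerate zero at $o$. For Types 2 and 3 we put $\Lambda=\phi(W)$. For Type~1 we put $\Lambda=\chi_1(u)\lambda$, where $\lambda$ is a function on $M$ with $\lambda(o)=0$ and $d\lambda(o)\ne0$.

Formula \eqref{conn} remains valid after the connection form of $g_0$, in frames of its holonomy bundle, is added to the middle entry. So the holonomy group lies in $G$. Loops in $M_0$ at $u=v=0$ give the holonomy of $M_0$. The computation in Theorem~1, made along the circle $\{0\}\times\{o\}\times\R/\Z$, gives the rest of $\g$. Hence every connected neighborhood of the compact hypersurface $\Sigma=\{v=0\}$ has holonomy group $G$.

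This hypersurface is space-like, and it is acausal by \eqref{mono}. Its Cauchy development is therefore an open neighborhood in which $\Sigma$ is a Cauchy hypersurface [12, Chapter~14]. \hfill$\square$

\medskip
{\bf Theorem 4}. {\it Let the holonomy group of $(N,g)$ be of Type~$3$ with $\phi$ nonzero on a rigid factor, or of Type~$4$. Then $N$ has no compact Cauchy hypersurface.}

\medskip
{\bf Proof}. Suppose that it has one. By [13] there is a smooth space-like Cauchy hypersurface $\Sigma$. It is compact and connected, since all Cauchy hypersurfaces are homeomorphic.

Let $\widetilde\nabla$ and $R$ be the connection and curvature of $g$. Let $V$ span the parallel isotropic line field $L$, so that $\widetilde\nabla V=\kappa\otimes V$. Put $\alpha=g(V,\cdot)$; then $d\alpha=\kappa\wedge\alpha$. The bundle $\cS=L^\perp/L$ has a metric connection $\nabla$ with holonomy group $H$ and curvature $R^\cS$.

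For $X,Y\in L^\perp$, pair symmetry gives $R(V,X)=0$, and then the first Bianchi identity gives $R(X,Y)V=0$. By pair symmetry again, $R^\cS(V,\cdot)=0$. The second Bianchi identity now shows that $R^\cS$ is parallel along $L$. The leaves of $L$ are inextensible causal curves, so they all meet $\Sigma$. The Ambrose--Singer theorem thus yields:
\begin{itemize}
\item[$(*)$] If $\pi$ is the projection of $\h$ onto a factor, or a nonzero linear form vanishing on $\h'$, then $\pi(R^\cS)$ is nonzero at some point of $\Sigma$.
\end{itemize}

The bundle $E=T\Sigma\cap L^\perp\cong\cS|_\Sigma$ is tangent to a foliation of $\Sigma$ with complete leaves. Along the leaves, $\nabla$ is their Levi-Civita connection. From now on $X,Y,Y'$ lie in $E$. Let $Q$ be the isotropic field along $\Sigma$ with $Q\perp E$ and $\alpha(Q)=1$. Then
$$
\widetilde\nabla_XQ=kX-\kappa(X)Q,\qquad \widetilde\nabla_XY=\nabla_XY-\la kX,Y\ra V,
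$$
where $k$ is a symmetric operator on $E$. Put $D_X=\nabla_X+\kappa(X)$ and $P(X)=R^\cS(Q,X)$. Computing $g(R(X,Y)Q,Y')$ gives the Codazzi equation
\begin{equation}\label{cod}
\la P(Y')X,Y\ra=\la(D_Xk)Y-(D_Yk)X,\,Y'\ra .
\end{equation}
In particular, the cyclic sum of the left side is zero. Integrals and divergences on $\Sigma$ refer to the measure $|\alpha\wedge\mathrm{vol}_E|$. Since $d\alpha=\kappa\wedge\alpha$, a section $X$ of $E$ has $\dv X=\tr DX$.

\medskip
{\bf Lemma 5}. {\it On a nonempty open union of leaves, no bounded smooth section of $E$ has everywhere positive divergence.}

\medskip
{\bf Proof}. The leaves are complete, so the flow of such a section would map this set onto itself. It would also strictly increase its finite measure. \hfill$\square$

\medskip
{\bf Type 3}. Let $\phi\ne0$ on the rigid factor $\h_1\subset\so(n_1)$. The index $1$ marks components in this factor and in the corresponding parallel subbundles $\cS_1$ and $E_1$. We have $\h_1=\R J\oplus\h_1'$, where $J$ is the complex structure. Let $R_0$ be the curvature tensor of the symmetric space. Its values span $\h_1$, and its Ricci tensor is a nonzero multiple of the metric.

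We use two known facts [14, Sections~2--4]. Every algebraic curvature tensor with values in $\h_1$ is a multiple of $R_0$. Every linear map $P:\R^{n_1}\to\h_1$ for which the cyclic sum of $\la P(\cdot)\cdot,\cdot\ra$ vanishes has the form $R_0(\cdot,\xi)$.

On $L^\perp$, the form $R^\cS$ descends to an algebraic curvature tensor on $\cS$, which splits according to the factors of $\h$. It is annihilated by $\phi$, because $R(\cdot,\cdot)V=0$ on $L^\perp$. Its first summand is a multiple of $R_0$, and $\phi(R_0)\ne0$. Hence $R^\cS_1$ vanishes on $L^\perp\times L^\perp$ at every point of $N$.

By the cyclic identity, $P_1$ vanishes on the orthogonal complement of $E_1$. So $P_1(X)=R_0(X_1,\xi)$ for a unique smooth section $\xi$ of $E_1$. By $(*)$, it suffices to prove that $\xi=0$.

The second Bianchi identity for $R_1^\cS$ on $X,Y,Q$ reads $(D_XP_1)Y=(D_YP_1)X$, that is,
$$
R_0(Y_1,D_X\xi)=R_0(X_1,D_Y\xi).
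$$
So $D_X\xi=0$ for $X\perp E_1$. By the pair symmetry of $R_0$, the operator $M=D\xi|_{E_1}$ satisfies $M^TA+AM=0$ for all $A\in\h_1$. Taking $A=J$ gives $M^T=JMJ$, and then $M$ commutes with every $JA$. It therefore commutes with the brackets $[JA,JA']=-[A,A']$, that is, with $\h_1'$. As $\h_1'E_1$ spans $E_1$, it commutes with $J$ too. By Schur's lemma and $M^T=JMJ=-M$, we get
$$
D_X\xi=c\,JX_1
$$
for a smooth function $c$ on $\Sigma$.

The connection $D$ on $E_1$ is flat along the leaves, since $R_1^\cS$ and $d\kappa$ vanish on $E$. This gives $(D_Xc)JY_1=(D_Yc)JX_1$, whence $Xc=-\kappa(X)c$. So the open sets $\{c>0\}$ and $\{c<0\}$ are unions of leaves. Since $\dv(J\xi)=-n_1c$, Lemma~5 shows that both are empty.

Thus $D\xi=0$. The open set $\{\xi\ne0\}$ is then a union of leaves, along which $e=\xi/|\xi|$ is $\nabla$-parallel. Let $k_1$ be the block of $k$ from $E_1$ to $E_1$. In \eqref{cod} put $Y=e$ and sum over $X=Y'=e_i$, an orthonormal basis of $E_1$:
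$$
\dv\bigl(k_1e-(\tr k_1)e\bigr)=\sum_i\la R_0(e_i,\xi)e_i,e\ra=c_0|\xi|,
$$
where $c_0$ is a nonzero constant. By Lemma~5, $\xi=0$.

\medskip
{\bf Type 4}. Now $V$ can be taken parallel, so $\kappa=0$, $d\alpha=0$, and $R(V,\cdot)=0$. A unit vector of $\R^{n-m}$ defines a parallel section $Z$ of $\cS$ and a nonzero component $\psi_0$ of $\psi$. Put $\Theta=\psi_0(R^\cS)$. By the definition of Type~4, $R(\cdot,\cdot)Z=\Theta\,V$ for any lift of $Z$ to $L^\perp$. Regarding $R$ as the $4$-tensor $g(R(\cdot,\cdot)\cdot,\cdot)$, we obtain
\begin{equation}\label{RZ}
R(Z,\cdot,\cdot,\cdot)=\alpha\otimes\Theta .
\end{equation}
The first Bianchi identity gives $\alpha\wedge\Theta=0$. Hence $\Theta$ vanishes on $L^\perp\times L^\perp$, and $P(Z)=0$. By $(*)$, it suffices to prove that the form $\rho(X)=\Theta(Q,X)=\psi_0(P(X))$ on $E$ is zero.

On $\Sigma$ we regard $Z$ as a section of $E$, and put $b=kZ$ and $\gamma=\la b,Z\ra$. Since $P(X)Z=0$, equation \eqref{cod} gives $\nabla b=\nabla_Zk$. This operator is symmetric, so
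\begin{equation}\label{b}
\dv b=Z(\tr k),\qquad \nabla_Zb=\grad\gamma,
\end{equation}
the gradient being taken along the leaves.

The flow $\Phi_t$ of $Z$ preserves the measure and acts isometrically on each leaf. So $\Phi_t^*$ is a unitary group on the square-integrable tensor fields over $E$, with generator $\nabla_Z$. By von Neumann's ergodic theorem, the means $\frac1\tau\int_0^\tau\Phi_{\pm t}^*\,dt$ converge strongly, as $\tau\to\infty$, to the orthogonal projection $\Pi$ onto the invariant fields. We have $\Pi\Phi_t^*=\Pi$ and $\Pi\nabla_Z=0$, and $\Pi$ commutes with multiplication by bounded invariant fields.

The next lemma rests on integrating a Riccati equation, as in E.~Hopf's argument for metrics without conjugate points.

\medskip
{\bf Lemma 6}. {\it $\Pi b=0$.}

\medskip
{\bf Proof}. Let $T$ be the field tangent to $\Sigma$ with $T\perp E$ and $\alpha(T)=1$. Then $T-Q\in L$, the flow of $T$ permutes the leaves, and $\dv T=\tr k$. On $\Sigma$ we have $\widetilde\nabla Z=-\beta\otimes V$ for a $1$-form $\beta$ with $\beta(X)=\la b,X\ra$ and $d\beta=-\Theta$. The vector $[T,Z]+b$ lies both in $L$ and in $T\Sigma$, so it is zero. The equality $d\beta(T,Z)=-\rho(Z)=0$ therefore reads
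$$
T\gamma+|b|^2=Z(\beta(T)).
$$
Let $\zeta>0$ be a smooth function constant on the leaves; $T\zeta$ is then also constant on the leaves. Multiplying by $\zeta$ and integrating by parts, we get
$$
\int\zeta\,(|b|^2-\gamma\tr k)=\int\gamma\,T\zeta=\int(\Pi\gamma)\,T\zeta .
$$
By \eqref{b} and integration by parts, $\int\zeta\,(\la b,\Phi_t^*b\ra-(\tr k)\Phi_t^*\gamma)$ has zero derivative in $t$. Its value at $t=0$ thus equals its mean $\int\zeta\,(|\Pi b|^2-(\tr k)\Pi\gamma)$. Consequently
\begin{equation}\label{Pib}
\int\zeta\,|\Pi b|^2=\int(\Pi\gamma)\dv(\zeta T).
\end{equation}

We choose $\zeta$ so that the right side vanishes. The means $\gamma_\tau=\frac1\tau\int_0^\tau\Phi_t^*\gamma\,dt$ are uniformly bounded, and $\grad\gamma_\tau=(\Phi_\tau^*b-b)/\tau$ tends to zero uniformly. The flow $\Psi_t$ of $T$ is transitive on the set of leaves. Let $\Gamma\subset\R$ be their common stabilizer.

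If $\Gamma$ is discrete, the leaves are the compact fibers of a fibration $\Sigma\to\R/\Gamma$. Let $1/\zeta$ be the volume of the leaf. Then $\dv(\zeta T)$ has zero integral over each leaf, while the oscillation of $\gamma_\tau$ on each leaf tends to zero. So the right side of \eqref{Pib} vanishes.

If $\Gamma$ is dense, take $\zeta=1$. For $t\in\Gamma$ we have $\gamma_\tau\circ\Psi_t-\gamma_\tau\to0$ pointwise, so $\Pi\gamma$ is $\Psi_t$-invariant. By continuity in $L^2$ this holds for all $t$, and hence $\int(\Pi\gamma)\dv T=0$. \hfill$\square$

\medskip
Differentiate \eqref{RZ}, using that $\widetilde\nabla Z$ takes values in $L$. The second Bianchi identity then becomes $(\widetilde\nabla_ZR)(Q,X,\cdot,\cdot)=-\widetilde\nabla_X\Theta$. Evaluating this on $(Y,Y')$ and on $(Y,Q)$ gives
\begin{equation}\label{bian}
\nabla_ZP=R^\cS(b,\cdot),\qquad \nabla\rho=\nabla_Z\mathcal T-P*b,
\end{equation}
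where
$$
\mathcal T(X,Y)=R(Q,X,Y,Q),\qquad (P*b)(X,Y)=\la P(X)Y+P(Y)X,\,b\ra .
$$
Applying $\psi_0$ to the first equation gives $\nabla_Z\rho=0$. So $\rho$ and $\nabla\rho$ are $\Phi_t$-invariant. The second equation now shows that $\nabla\rho=-c(0)$, where $c(t)=\Pi((\Phi_t^*P)*b)$.

The curvature tensor of the leaves is $\Phi_t$-invariant, so \eqref{bian} gives
$$
c'(t)=\Pi\bigl(R^\cS(\Phi_t^*b,\cdot)*b\bigr).
$$
By pair symmetry, $R^\cS(b',\cdot)*b$ is symmetric in $b$ and $b'$. Together with $\Pi\Phi_t^*=\Pi$, this shows that $c'$ is even. Hence $2c(0)=c(t)+c(-t)$. Taking the mean in $t$ and using Lemma~6, we find $c(0)=(\Pi P)*(\Pi b)=0$. Thus $\rho$ is parallel along the leaves.

Finally, $\psi_0$ is $H$-invariant, so $\psi_0(A)=\sum_{i,j}\varpi_{ij}\la Ae_i,e_j\ra$ for a parallel $2$-form $\varpi$ on $\cS$, in an orthonormal basis $e_i$. Identify $\rho$ with a section of $E$. By \eqref{cod},
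$$
|\rho|^2=2\sum_{i,j}\varpi_{ij}\la(\nabla_{e_i}k)e_j,\rho\ra
=\dv\Bigl(2\sum_{i,j}\varpi_{ij}\la ke_j,\rho\ra e_i\Bigr).
$$
Integration over $\Sigma$ gives $\rho=0$. This contradicts $(*)$ and proves Theorem~4. \hfill$\square$

\end{document}
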